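\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{The exact solution of the rainbow Erd\H{o}s--Rothschild problem\\ for Schur triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a set of integers is rainbow sum-free if no solution of $x+y=z$ receives three different colors. For every $n$ and every $r$, we determine all subsets of $[n]$ with the largest number of rainbow sum-free $r$-colorings. This was previously known for $r=3$ and $r\ge8$, provided that $n$ is large in terms of $r$. In particular, a conjecture of Cheng, Jing, Li, Wang and Zhou holds for all $r\ge4$ and $n\ge15$, and the bound $15$ is best possible. We also count the rainbow sum-free colorings of $[n]$ exactly. The proofs are elementary.
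\end{abstract}

\section{Introduction}

In 1974, Erd\H{o}s and Rothschild~\cite{E} proposed to maximize, over all graphs on $n$ vertices, the number of $2$-edge-colorings with no monochromatic triangle. Yuster~\cite{Y} proved that the bipartite Tur\'an graph is optimal when $n\ge6$, and Alon, Balogh, Keevash and Sudakov~\cite{ABKS} treated all cliques for two and three colors and large $n$.

\subsection{Erd\H{o}s--Rothschild problems with rainbow patterns}

One may forbid a rainbow triangle in place of a monochromatic one. By the work of Hoppen, Lefmann and Odermann~\cite{HLO} and of Balogh and Li~\cite{BL}, for large $n$ the optimal graph is then the complete graph for three colors, and the bipartite Tur\'an graph for four or more. Such colorings of complete graphs were also studied by Bastos, Benevides, Mota and Sau~\cite{BBMS} and by Bastos, Benevides and Han~\cite{BBH}, who estimated the number of ways to extend a coloring to a new vertex.

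\subsection{Erd\H{o}s--Rothschild problems for Schur triples}

Monochromatic Schur triples were considered by Liu, Sharifzadeh and Staden~\cite{LSS} in the integers, and by H\`an and Jim\'enez~\cite{HJ} in abelian groups. The rainbow problem is due to Cheng, Jing, Li, Wang and Zhou~\cite{CJLWZ}. Its analogues for arithmetic progressions~\cite{LBW,LWZ} and Sidon-type equations~\cite{LW} have been studied since.

Write $[m,n]=\{m,\dots,n\}$ and $[n]=[1,n]$. By a \emph{triple} we always mean three distinct positive integers $x,y,z$ with $x+y=z$. A map $c:A\to[r]$ is a \emph{rainbow sum-free $r$-coloring} of $A$ if no triple in $A$ receives three colors. Let $g(A,r)$ be the number of such maps. A set $A\subseteq[n]$ is \emph{rainbow $r$-extremal} if it maximizes $g(A,r)$ among the subsets of $[n]$. For $r\le2$ there is no constraint, so we assume $r\ge3$ throughout. As in~\cite{CJLWZ}, put
\[
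I_1=[n/2-1,n],\quad I_2=[n/2,n]\quad(n\text{ even}),\qquad I_3=[(n-1)/2,n]\quad(n\text{ odd}).
\]
For $n\ge5$ we have
\[
g(I_1,r)=r^{n/2-2}(3r-2)^2,\qquad g(I_2,r)=r^{n/2+1},\qquad g(I_3,r)=r^{(n-1)/2}(3r-2).
\]

\begin{conj}[{\cite[Conjecture 1.9]{CJLWZ}}]\label{conj}
For $r\ge4$, the unique rainbow $r$-extremal subset of $[n]$ is
\begin{enumerate}[\rm(i)]
\item $I_1$ when $n$ is even and $r\le7$, and $I_2$ when $n$ is even and $r\ge8$;
\item $[n]$ when $n$ is odd and $r=4$, and $I_3$ when $n$ is odd and $r\ge5$.
\end{enumerate}
\end{conj}

Using hypergraph containers and the arithmetic removal lemma, the authors of~\cite{CJLWZ} proved this for $r\ge8$ and $n$ large in terms of $r$. They also showed that $[n]$ is optimal for $r=3$ and large $n$. For $4\le r\le7$ they obtained a stability theorem, and as far as we know the exact problem has remained open for each of these four values.

\subsection{Our results}

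Our first result counts the colorings of the whole interval. For $n\ge1$, define recursively
\begin{align}
T_n&=\sum_{d=2}^n\Big(\big(2^{\fl{d/2}-1}-1\big)s_{\fl{n/d}}+b_{\fl{n/d}}\Big),
& a_n&=1+(r-1)(2^{n-1}-1+T_n),\label{eq:Ta}\\
b_n&=a_n-2^{n-1}-\sum_{d=2}^n2^{\fl{d/2}-1}s_{\fl{n/d}},
& s_n&=(r-2)a_n+2b_n.\label{eq:bs}
\end{align}

\begin{thm}\label{thm:count}
For all $n\ge1$ and $r\ge3$ we have $g([n],r)=ra_n$. For fixed $r$ and $n\to\infty$,
\[
g([n],r)=\binom r2 2^n+(\kappa+o(1))\,r(r-1)(r-2)\,2^{\fl{n/2}},
\]
where $\kappa=2$ for even $n$ and $\kappa=5/2$ for odd $n$.
\end{thm}

The second term was bounded by $2^{n-n/(26\log_2 n)}$ in~\cite{CJLWZ}. Our main result solves the extremal problem with no restriction on $n$ or $r$. Set
\[
N_4=14,\qquad N_5=7,\qquad N_6=N_7=6,\qquad N_8=N_9=5,\qquad N_r=4\quad(r\ge10).
\]

\begin{thm}\label{thm:main}
Let $n\ge1$ and $r\ge3$.
\begin{enumerate}[\rm(i)]
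\item If $r=3$, or $r=4$ and $n$ is odd, or $r\ge4$ and $n\le N_r$, then $[n]$ is the unique rainbow $r$-extremal set.
\item If $n=5$ and $r\ge10$, the rainbow $r$-extremal sets are $[2,5]$ and $\{1,2,4,5\}$, together with $[5]$ when $r=10$.
\item In all other cases there is a unique rainbow $r$-extremal set. It is $I_1$ if $n$ is even and $r\le7$, it is $I_2$ if $n$ is even and $r\ge8$, and it is $I_3$ if $n$ is odd.
\end{enumerate}
\end{thm}

\begin{cor}
Conjecture~\ref{conj} holds for all $r\ge4$ and $n\ge15$, and for all $r\ge5$ and $n\ge8$. It fails for $(n,r)=(14,4)$ and $(7,5)$.
\end{cor}

The proof adds the elements of $A$ in increasing order. A new element $m$ has at most two available colors, unless the coloring so far is invariant under $x\mapsto m-x$. The corresponding observation for edge-colorings appears in~\cite{BBH}. Invariant colorings are rare, and the resulting recurrence settles $r\ge5$. For $r=4$ it loses a constant factor. We cannot afford this, since the two candidates have about $6\cdot2^n$ and $6.25\cdot2^n$ colorings. We therefore add two or three elements at a time, which gives recurrences that contract.

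Section~\ref{sec:pre} develops the basic recurrence, and Section~\ref{sec:count} proves Theorem~\ref{thm:count}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:five} for $r\ge5$, and in Section~\ref{sec:four} for $r\in\{3,4\}$. No computer calculation is needed.

\section{Notation and preliminaries}\label{sec:pre}

We call a rainbow sum-free coloring \emph{valid}. For a nonempty set $A\subseteq[n]$ and $m\le n$, write
\[
t=\min A,\qquad A_m=A\cap[m],\qquad g_m=g(A_m,r),\qquad e_m=2|A_m|-m,\qquad e=e_n.
\]
The \emph{excess} $e_m$ has the parity of $m$. It equals $e_{m-1}+1$ if $m\in A$, and $e_{m-1}-1$ if $m$ is a \emph{hole}, that is, $m\notin A$. We call $A_m$ a \emph{tail} if $A_m=[t,m]$. The tails of excess $2,3,4$ are $I_2,I_3,I_1$, respectively.

\subsection{Extending a coloring}

For $m\in A$, let $M_m$ be the matching formed by the pairs $\{y,m-y\}\subseteq A$ with $y<m/2$. This is part of the link graph of $m$, a tool already used in~\cite{CJLWZ}. The $\fl{m/2}$ sets $\{y,m-y\}$ with $1\le y\le m/2$ partition $[m-1]$, so
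\begin{equation}\label{eq:M}
|M_m|\ge|A_m|-1-\fl{m/2}=\ce{e_m/2}-1.
\end{equation}
A colored pair \emph{allows} a color $i$ if it is monochromatic or has an element of color $i$. The \emph{list} of a family of colored pairs is the set of colors that all of them allow. It is $[r]$ if all the pairs are monochromatic, and has size at most two otherwise.

A coloring is \emph{$m$-symmetric} if $y$ and $m-y$ have the same color whenever both are colored. Let $h_m$ be the number of valid $m$-symmetric colorings of $A_{m-1}$. The colors available for $m$ form the list of $M_m$, and hence
\begin{equation}\label{eq:rec}
g_m\le2g_{m-1}+(r-2)h_m\qquad(m\in A).
\end{equation}

Define $p_{-1}=p_0=1$ and $p_k=\frac2rp_{k-1}+\frac{r-2}{r^2}p_{k-2}$ for $k\ge1$. Thus
\[
p_1=\frac{3r-2}{r^2},\qquad p_2=\frac{r^2+4r-4}{r^3},\qquad p_3=\frac{5r^2-4}{r^4}.
\]
Note that $p_3<p_1^2\le p_2<p_1$. A \emph{linear forest} is a disjoint union of paths.

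\begin{lemma}\label{lem:path}
Color the vertices of a linear forest $F$ with at least $k$ edges uniformly at random. The probability $P(F)$ that all edges allow a given color is at most $p_k$, with equality for a path with $k$ edges. In particular, $p_k$ is nonincreasing in $k$.
\end{lemma}

\begin{proof}
Let $v$ be a leaf with neighbor $u$. If $u$ has the given color, the edges at $u$ impose no condition. Otherwise $v$ has two options. Hence $P(F)=\frac2rP(F-v)+\frac{r-2}{r^2}P(F-u-v)$, and the lemma follows by induction on $k$.
\end{proof}

Let $h_m^*$ be the number of valid $m$-symmetric colorings of $A_{m-1}\setminus\{m-t\}$.

\begin{lemma}\label{lem:sym}
Let $m\in A$, $e_m\ge4$ and $k=\fl{e_m/2}-1$. Then $h_m\le h_m^*\le\pi r^{\fl{m/2}}$, where
\[
\pi=\begin{cases}p_{k-1}&\text{if }A_m=[m],\\ 1/r&\text{if }1\notin A\text{ and }m-1\notin A,\\ p_k&\text{otherwise.}\end{cases}
\]
\end{lemma}

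\begin{proof}
We have $t<m/2$. If $m-t\in A$, symmetry determines its color, so $h_m\le h^*_m$. A symmetric coloring is a coloring of the nonempty classes $C_y=\{y,m-y\}\cap A$, where $1\le y\le\fl{m/2}$. If $C_1$ is empty, we are done. Otherwise call $y\in[2,\fl{m/2}-1]$ \emph{good} if some triple in $A_{m-1}\setminus\{m-t\}$ meets $C_1$, $C_y$ and $C_{y+1}$. If $j$ values are good, then Lemma~\ref{lem:path}, applied with the color of $C_1$, shows that the proportion of valid colorings of the classes is at most $p_j$.

Suppose that $1\notin A$ and $m-1\in A$. Every pair $\{y,m-1-y\}\in M_{m-1}$ with $y<(m-1)/2$ makes $y$ good, and by~\eqref{eq:M} there are at least $k$ such pairs.

Suppose that $1\in A$, and let $H=m-|A_m|$. If $y$ is not good, then both $\{y,y+1\}$ and $\{m-y-1,m-y\}$ contain a hole. Each hole lies in at most two of these pairs, so at least $\fl{m/2}-2-H=k-1$ values are good. This suffices if $H=0$. It also suffices if some class is empty, since $p_{k-1}/r\le p_k$. If $H\ge1$ and no class is empty, then a value $y$ that is not good requires a hole in each of $\{y,m-y\}$ and $\{y+1,m-y-1\}$. Exactly $H$ of the sets $\{z,m-z\}$ contain a hole, so this happens for at most $H-1$ values $y$. Thus at least $k$ values are good.
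\end{proof}

\subsection{Sets of small excess}

\begin{lemma}\label{lem:small}
\begin{enumerate}[\rm(i)]
\item If $e=2$ and $A$ contains no triple, then $A=I_2$ or $A=\{1,2,4\}$.
\item If $e=3$, then $g_n\le p_2r^{|A|}$, unless $A$ is $I_3$ or $\{1,2,4,5\}$, in which case $g_n=p_1r^{|A|}$.
\item If $e=4$, $n\in A$ and $A\ne I_1$, then $g_n\le p_3r^{|A|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:M}, every $m\in A$ with $e_m\ge3$ is the largest element of a triple in $A$.

(i) The excess never reaches $3$, so $n\in A$. Write $n=2k$. Then $A$ has exactly one element in each set $\{y,n-y\}$ with $1\le y\le k$, and in particular $k\in A$. If $y\in A$ and $y<k$, then $k+y\notin A$, so $k-y\in A$, which forces $y=k/2$. Hence $A$ is $I_2$, or is obtained from $I_2$ by replacing $3k/2$ with $k/2$. In the latter case $k=2$, since otherwise $A$ contains the triple $\{k/2,k+1,3k/2+1\}$.

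(ii) Any two triples give $g_n\le p_2r^{|A|}$. Indeed, if they meet, we apply Lemma~\ref{lem:path} with the color of a common element, and otherwise we use $p_1^2\le p_2$. If $A$ has just one triple, the excess never reaches $4$. Then $n\in A$ and $A_{n-1}$ has no triple, so (i) applies.

(iii) If $A_{n-1}\ne\{1,2,4,5\}$, then (ii), \eqref{eq:rec} and Lemma~\ref{lem:sym} give
\[
g_n\le2p_2r^{|A|-1}+(r-2)p_1r^{|A|-2}=p_3r^{|A|}.
\]
For $A=\{1,2,4,5,6\}$, the path $4,5,6$ must allow the color of $1$. The element $2$ has $r$ options if $4$ and $6$ have the same color, and two otherwise. So $g_n=r(2p_2r^3+(r-2)p_1r^2)=p_3r^5$.
\end{proof}

We need the exact count for a few more tails.

\begin{lemma}\label{lem:exact}
We have
\begin{align*}
g([t,2t+3],r)&=r^{t-2}\big((3r-2)^3-4(r-1)(r-2)(5r-6)\big)\qquad(t\ge3),\\
g([2,7],r)&=r(3r-2)^2+8r^2(r-1),\\
g([2,8],r)&=r\big(2(5r^2-4)+(r-2)(7r-6)\big)+r(r-1)\big((r+2)^2+16+9(r-2)\big).
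\end{align*}
\end{lemma}

\begin{proof}
In $[t,2t+3]$, fix $c(t)$. The pairs $\{t+i,2t+i\}$, $i\in[3]$, have $(3r-2)^3$ colorings that allow $c(t)$. The only further triple is $\{t+1,t+2,2t+3\}$. It is rainbow in $12r(r-1)(r-2)+8(r-1)(r-2)(r-3)$ of these colorings, the two terms corresponding to whether or not it uses $c(t)$.

In $[2,7]$, there are $r(3r-2)^2$ valid colorings with $c(2)=c(5)$. Otherwise $c(3),c(7)\in\{c(2),c(5)\}$. The pair $\{4,6\}$ then has $3r-2$ colorings if $c(3)=c(7)$, and $r+2$ if not.

In $[2,8]$, suppose first that $c(2)=c(5)=i$. The path $4,6,8,3$ has $5r^2-4$ colorings that allow $i$. Of these, $7r-6$ have $c(3)=c(4)$ and leave $r$ options for $7$; the others leave two. Now let $c(2)=i\ne j=c(5)$, so that $c(3),c(7)\in\{i,j\}$. Given $c(4)$ and $c(8)$, there are $w(c(4))w(c(8))$ ways to color $3$ and $7$, where $w$ is $2$ on $\{i,j\}$ and $1$ elsewhere. The path $4,6,8$ must allow $i$. We obtain $(r+2)^2$ colorings for $c(6)=i$, $16$ for $c(6)=j$, and $9$ for each other value of $c(6)$.
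\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

We first describe the valid colorings of $[n]$. Related results on colorings without rainbow sums appear in~\cite{Bev,HM} for cyclic groups and in~\cite{Fal} for $[n]$. For a coloring $c$, let $D(c)$ be the set of elements whose color is neither $1$ nor $2$.

\begin{lemma}\label{lem:str}
Let $c$ be a valid coloring of $[n]$ with $D=D(c)\ne\varnothing$, and let $d=\gcd D$.
\begin{enumerate}[\rm(i)]
\item If $x\equiv\pm y\not\equiv0\pmod d$, then $c(x)=c(y)$.
\item If the colors $1$ and $2$ both occur below $\min D$, then $d\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. If $D=\{n\}$, then $c$ is $n$-symmetric and both claims hold. Otherwise let $w\in D\setminus\{n\}$ and $d'=\gcd(D\setminus\{n\})$. By induction, on the nonmultiples of $d'$ in $[n-1]$ the coloring is given by an even function $\phi:\mathbb Z_{d'}\setminus\{0\}\to\{1,2\}$. If $d'\mid n$, there is nothing to prove, so assume $d'\nmid n$. If $n\notin D$, the triple $\{w,n-w,n\}$ gives $c(n)=c(n-w)=\phi(n)$, as required.

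Let $n\in D$. For $x\in[d'-1]$ with $x\not\equiv n\pmod{d'}$ we must have $c(x)=c(n-x)$, that is, $\phi(x)=\phi(x-n)$. The subgroup of $\mathbb Z_{d'}$ generated by $n$ consists of the multiples of $d$. So $\phi$ is constant on the nonzero elements of this subgroup, and on each of its other cosets. This proves (i). If $d=1$, then $\phi$ is constant, say $\phi=1$. An element $v$ of color $2$ would be a multiple of $d'$, and $\{v,n-v,n\}$ would be rainbow. This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:count}]
Let $2\le d\le n$. By Lemma~\ref{lem:str}, a valid coloring $c$ with $\gcd D(c)=d$ is determined by an even function $\phi:\mathbb Z_d\setminus\{0\}\to\{1,2\}$ and the valid coloring $c'(x)=c(dx)$ of $[\fl{n/d}]$, which has $\gcd D(c')=1$. Conversely, every such pair $(\phi,c')$ gives a valid coloring. Indeed, a triple with no multiple of $d$ uses only the colors $1$ and $2$, and in a triple with exactly one multiple the other two elements have the same color. There are $2^{\fl{d/2}-1}$ functions $\phi$ with $\phi(1)=1$.

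Consider the following numbers of valid colorings of $[n]$:
\begin{itemize}
\item $a_n$ counts those with $c(1)=1$, so that $g([n],r)=ra_n$;
\item $s_n$ counts those with $\gcd D(c)=1$, and $b_n$ those which also have $c(1)=1$;
\item $T_n$ counts those with $D(c)\neq\varnothing$ and $c(1)=1$ in which color $2$ occurs below $\min D(c)$.
\end{itemize}
We check that they satisfy \eqref{eq:Ta} and \eqref{eq:bs}. The formula for $s_n$ follows by splitting according to $c(1)$. The one for $a_n$ follows by splitting according to the second color to appear. The one for $b_n$ follows by splitting the colorings with $c(1)=1$ according to $\gcd D(c)$. Finally, a coloring counted by $T_n$ has $d\ge2$, by Lemma~\ref{lem:str}(ii). If $\phi$ is not constant, all $s_{\fl{n/d}}$ choices of $c'$ are possible. If $\phi=1$, color $2$ must occur in $c'$ below $\min D(c')$. By Lemma~\ref{lem:str}(ii) this is equivalent to $c'(1)=2$, which leaves $b_{\fl{n/d}}$ choices.

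For the asymptotics, note that $b_k\le s_k\le ra_k$, and let $\mu=\max_{k\le n/2}a_k2^{-k}$. In both sums, the terms with $3\le d\le n/2$ total $O(\mu n2^{n/3})$ and the others total $O(\mu2^{n/2})$. By induction $a_n2^{-n}$ is bounded. Hence $a_n\sim(r-1)2^{n-1}$ and $b_n\sim(r-2)2^{n-1}$. The term $d=2$ of $T_n$ is thus asymptotic to $\frac12(r-2)2^{\fl{n/2}}$. Since $s_1=r-2$ and $b_1=0$, the terms with $d>n/2$ total $(\kappa-\frac12+o(1))(r-2)2^{\fl{n/2}}$.
\end{proof}

For $n=3,\dots,9$, the recurrence gives $T_n/(r-2)=0,1,2,6,9,r+17,r+25$. In particular
\begin{equation}\label{eq:smalla}
a_3=3r-2,\quad a_4=r^2+4r-4,\quad a_5=2r^2+9r-10,\quad a_6=6r^2+13r-18,\quad a_7=9r^2+36r-44.
\end{equation}
So $g([n],r)>r^{n-1}$ for $n\le4$, which proves Theorem~\ref{thm:main} for these $n$.

For $r=4$, put $\Gamma_n=2^{-n}g([n],4)=6+(12T_n-8)2^{-n}$. The recurrence gives the following values, with $\Gamma_n$ rounded down.
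\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\\hline
a_n&1&4&10&28&58&130&244&508\\
b_n&0&0&2&6&24&50&124&252\\
T_n&0&0&0&2&4&12&18&42\\
\Gamma_n&2&4&5&7&7.25&8.12&7.62&7.93\\\hline\hline
n&9&10&11&12&13&14&15&16\\\hline
T_n&58&112&142&270&332&550&712&1184\\
\Gamma_n&7.34&7.30&6.82&6.78&6.48&6.40&6.26&6.21
\end{array}
\]

\begin{lemma}\label{lem:Gamma}
We have $\Gamma_n\le8.2$ for all $n$. Moreover, $\Gamma_n>25/4$ for $4\le n\le15$, and $6<\Gamma_n<25/4$ for $n\ge16$.
\end{lemma}

\begin{proof}
For $n\ge4$ we have $T_n\ge1$, so $\Gamma_n>6$. The table and $T_{17}=T_{16}+254$ cover $n\le17$. Let $n\ge18$. By induction, $b_k\le2.05\cdot2^k$ and $s_k\le8.2\cdot2^k$ for $k<n$. The terms of $T_n$ with $d>n/2$ total at most $3\cdot2^{n/2}$. For $4\le d\le n/2$ we have $d/2+n/d\le n/4+2$, so each such term is at most $16.4\cdot2^{n/4}$. Adding the terms $d=2,3$, we get
\[
2^{-n/2}T_n\le3+2.05(1+2^{-n/6})+16.4(n/2-3)2^{-n/4}<10,
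\]
since the middle expression decreases for $n\ge18$. Hence $\Gamma_n<6+120\cdot2^{-9}<25/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $r\ge5$}\label{sec:five}

For $n\ge5$, let $f(n)=g(I_1,r)$ if $n$ is even, and $f(n)=g(I_3,r)$ if $n$ is odd. This function is strictly increasing.

\begin{prop}\label{prop:six}
Let $r\ge6$, $e\ge4$ and $A\ne I_1$. Then $g_n<f(n)$, unless $A=[n]$ and $n\le6$.
\end{prop}

\begin{proof}
We use induction on $n$. By~\eqref{eq:smalla}, we have $g([5],r)<f(6)$ and $g([6],r)<g([7],r)<f(7)$. So we may assume that $A$ is none of $[5],[6],[7]$. If $n\notin A$, then $g_n=g_{n-1}<f(n-1)<f(n)$. If $n\in A$ and $e=4$, we use Lemma~\ref{lem:small}(iii) and $p_3<p_1^2$. If $n\in A$ and $e\ge5$, then \eqref{eq:rec} and Lemma~\ref{lem:sym} give
\[
g_n\le2f(n-1)+(r-2)p_1r^{\fl{n/2}}\le f(n).
\]
The second inequality is an identity for even $n$, and is equivalent to $7r-6\le r^2$ for odd $n$. The first is strict unless $A_{n-1}$ is a tail of excess $4$. It remains to exclude equality for $r=6$ and $A=[t,2t+3]$ with $t\ge2$. Here $f(n)=3456\cdot6^{t-2}$, whereas Lemma~\ref{lem:exact} gives $g_n=2976$ for $t=2$ and $g_n=2176\cdot6^{t-2}$ for $t\ge3$.
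\end{proof}

For $r=5$, put $\gamma_m=g_m/5^{\fl{m/2}}$. The sets $I_1$ and $I_3$ have $\gamma_n=6.76$ and $\gamma_n=13$, respectively. Section~\ref{sec:count} and Lemma~\ref{lem:exact} give the following values, where $n=\max A$.
\[
\begin{array}{c|cccccccc}
A&[5]&[6]&[7]&[8]&[9]&[2,7]&[2,8]&[t,2t+3],\ t\ge3\\\hline
\gamma_n&17&7.88&14.44&6.184&11.048&13.16&5.576&10.28
\end{array}
\]

\begin{prop}\label{prop:five}
Let $r=5$, $e\ge4$ and $A\ne I_1$. Exclude the cases $A=[n]$ with $n\le8$, and $A=[2,n]$ with $n=7$. Then $\gamma_n\le6$ for even $n$ and $\gamma_n<13$ for odd $n$. Moreover, $\gamma_n\le4.84$ if $e=4$, and $\gamma_n\le11.24$ if $e=5$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n\notin A$, then $\gamma_n=\gamma_{n-1}/5\le17/5$ for even $n$, and $\gamma_n=\gamma_{n-1}\le7.88$ for odd $n$. So let $n\in A$. The case $e=4$ is Lemma~\ref{lem:small}(iii). For $e\ge5$ we may assume that $A$ is not in the table, and then the induction hypothesis applies to $A_{n-1}$. By \eqref{eq:rec} and Lemma~\ref{lem:sym},
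\[
\gamma_n\le2\gamma_{n-1}+3\pi\quad(n\text{ odd}),\qquad \gamma_n\le\tfrac25\gamma_{n-1}+3\pi\quad(n\text{ even}).
\]
Here $\pi\le0.52$ for $e=5$, $\pi\le0.328$ for $e\in\{6,7\}$, and $\pi\le0.2$ for $e\ge8$. We obtain the bounds $11.24$, $5.48$ and $12.984$ for $e=5,6,7$. For $e\ge8$ we obtain $5.8$ if $n$ is even and $12.6$ if $n$ is odd.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} for $r\ge5$]
Let $n\ge5$, and first suppose that $e\le3$. If $n$ is even, Lemma~\ref{lem:small} gives $g_n\le g(I_2,r)$, with equality only for $I_2$. If $n$ is odd, it gives $g_n\le f(n)$, with equality only for $I_3$ and, when $n=5$, for $\{1,2,4,5\}$. Comparing $(3r-2)^2$ with $r^3$ shows that $I_1$ beats $I_2$ for $r\le7$ and loses to it for $r\ge8$.

It remains to examine the sets excluded from the two propositions. For $r=5$, the table shows that $[n]$ is the unique optimum for $n\le7$, and that $[8]$ loses to $I_1$. For $r\ge6$, we read off the answer from
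\[
f(5)-g([5],r)=r(r-1)(r-10),\qquad f(6)-g([6],r)=r(r-1)(3r-22).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $r\in\{3,4\}$}\label{sec:four}

We take $r=4$ until the last paragraph of this section. Put $G_m=2^{-m}g_m$ and $u_m=2^{1-m}h_m^*$. Then $G_m=G_{m-1}/2$ if $m\notin A$, and
\begin{equation}\label{eq:G}
G_m\le G_{m-1}+u_m\qquad\text{if $m\in A$ and $e_m\ge4$}.
\end{equation}
Define $U(2k)=2p_{k-1}$ and $U(2k+1)=p_{k-1}$. Then $U(j+2)\le U(j)$, and
\[
\big(U(4),\dots,U(12)\big)=\Big(\frac54,\frac58,\frac78,\frac7{16},\frac{19}{32},\frac{19}{64},\frac{13}{32},\frac{13}{64},\frac{71}{256}\Big).
\]
Let $m\in A$, $A_m\ne[m]$ and $e_m\ge4$. Since $p_3>1/4$, Lemma~\ref{lem:sym} gives
\begin{equation}\label{eq:u}
u_m\le U(e_m)\qquad\text{if $e_m\le9$, or $1\in A$, or $m-1\in A$}.
\end{equation}
In the remaining case it gives $u_m\le U(8)$ for even $m$, and $u_m\le U(9)$ for odd $m$.

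We prove a sharper recurrence for each of the cases $t\ge3$, $t=1$ and $t=2$.

\begin{lemma}\label{lem:t3}
Suppose that $t\ge3$, $e\ge6$ and $n-2,n-1,n\in A$. Then $G_n\le\frac12G_{n-2}+\frac{53}{16}$ if $e=6$, and $G_n<\frac12G_{n-2}+3$ if $e\ge7$.
\end{lemma}

\begin{proof}
For $i=0,1,2$, the matching $M_{n-i}$ lies inside $A_{n-3}$ and has at least $k_i=\ce{(e-i)/2}-1$ edges. The union of two of these matchings is a linear forest, because along an alternating walk every two steps add the same nonzero integer.

Given a coloring of $A_{n-3}$, let $x_i\in\{0,1,2,4\}$ be the size of the list of $M_{n-i}$. Let $\alpha_i$ and $\beta_i$ be the indicators of $x_i=4$ and $x_i\ge2$, respectively. Over all valid colorings of $A_{n-3}$, the sums of $x_0x_1x_2$, $x_2$ and $\alpha_2$ are $g_n$, $g_{n-2}$ and $h_{n-2}$. Checking the possible values of $x_0$ and $x_1$, we find
\[
\max\{x_0x_1-2,0\}=2\beta_0\beta_1+2\alpha_0x_1+2\alpha_1x_0-4\alpha_0\alpha_1\le2+4\alpha_0+4\alpha_1+4\alpha_0\alpha_1.
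\]
Together with $x_2\le2+2\alpha_2$, this gives
\[
x_0x_1x_2\le2x_2+4\alpha_2+4\big(\beta_0\beta_1+\alpha_0x_1+\alpha_1x_0+2\alpha_0\alpha_2+2\alpha_1\alpha_2\big).
\]
We sum the first two terms over the valid colorings, and the rest over all $2^{n+e-6}$ colorings of $A_{n-3}$. Thus
\[
G_n\le\tfrac12G_{n-2}+\tfrac12u_{n-2}+2^{e-4}\,\mathbb E\big(\beta_0\beta_1+\alpha_0x_1+\alpha_1x_0+2\alpha_0\alpha_2+2\alpha_1\alpha_2\big)
\]
for a uniformly random coloring. Deleting edges only enlarges the lists, so in bounding the expectation we may assume that $|M_{n-i}|=k_i$.

The edges of a forest are monochromatic independently, each with probability $1/4$. As $k_0+k_2\ge k_1+k_2=e-3$, both $\mathbb E\alpha_0\alpha_2$ and $\mathbb E\alpha_1\alpha_2$ are at most $4^{3-e}$. Contracting $M_n$ turns $M_{n-1}$ into a linear forest, so Lemma~\ref{lem:path} gives $\mathbb E\alpha_0x_1\le4^{1-k_0}p_{k_1}$. In the same way, $\mathbb E\alpha_1x_0\le4^{1-k_1}p_{k_0}$. After multiplication by $2^{e-4}$, these two bounds become $U(e)/2$ and $U(e+1)$.

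For $\beta_i=1$, all bichromatic edges of $M_{n-i}$ must carry the same two colors. Condition on the set of bichromatic edges of $M_n\cup M_{n-1}$, and expose each path starting from one end. Every bichromatic edge other than the first in its matching carries the required colors with conditional probability at most $1/3$. If $J$ is binomial with parameters $k$ and $3/4$, then $\mathbb E\,3^{-\max\{J-1,0\}}=q_k$, where $q_k=3\cdot2^{-k}-2\cdot4^{-k}$. Hence $\mathbb E\beta_0\beta_1\le q_{k_0}q_{k_1}$, and
\[
G_n-\tfrac12G_{n-2}\le2^{e-4}q_{k_0}q_{k_1}+\tfrac12U(e)+U(e+1)+\tfrac12u_{n-2}+2^{4-e}.
\]
For $e=6,7,8,9$, the first term on the right is $\frac{25}{16},\frac{55}{32},\frac{121}{64},\frac{253}{128}$. By~\eqref{eq:u}, the right-hand side is then at most $\frac{53}{16},\frac{95}{32},\frac{191}{64},\frac{89}{32}$, respectively. Since $k_0+k_1=e-2$, the first term is always at most $9/4$. For even $e\ge10$ we therefore get at most $\frac94+\frac12U(10)+U(11)+\frac12U(8)+\frac1{64}=\frac{95}{32}$. For odd $e\ge11$ we get at most $\frac94+\frac12U(11)+U(12)+\frac12U(9)+\frac1{128}<2.8$.
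\end{proof}

For $t\le2$ we need the following count.

\begin{lemma}\label{lem:runs}
Let $v_1,\dots,v_N$ be distinct, let $B\subseteq\{v_1,\dots,v_N\}$, and let $i\ne j$ be colors. Let $Z$ be the number of $4$-colorings of $B$ in which every pair $\{v_k,v_{k+1}\}\subseteq B$ allows both $i$ and $j$, and every pair $\{v_k,v_{k+2}\}\subseteq B$ allows $i$. Let $Z'$ count those in which $v_1$, if it lies in $B$, has color $i$ or $j$. Then
\begin{enumerate}[\rm(i)]
\item $Z'\le2^N$, and $Z'\le\frac34\cdot2^N$ if $v_1\in B$ and $|B|<N$;
\item $Z\le\frac32\cdot2^N$ if $N\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $B$ into maximal runs of consecutive terms, and color them from left to right. A run of length $\ell$ either uses only $i$ and $j$ or is constant, so it has at most $2^\ell+2$ colorings.

Suppose that a single missing term separates a run from the previous one. The run then has $2^\ell+2$, $2^\ell$ or $2^{\ell-1}+1$ colorings, according as the previous run ends in $i$, in $j$ or in another color. In each case at most half of its colorings end in $i$. The same is true of the first run, and of a run that follows a longer gap. Hence a run that follows a gap of length one has on average at most $2^\ell+1\le\frac34\cdot2^{\ell+1}$ colorings. After a longer gap we use $2^\ell+2\le\frac12\cdot2^{\ell+2}$.

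Thus every run after the first, together with the gap before it, contributes a factor of at most $3/4$ to $Z/2^N$ and to $Z'/2^N$. So does a gap at the end. The first run, together with any gap before it, contributes at most $1$, except that it contributes $1+2^{1-\ell}$ to $Z/2^N$ when $v_1\in B$. This is at most $3/2$ unless $\ell=1$, in which case a factor of at most $3/4$ follows if $N\ge2$.
\end{proof}

Define
\[
R(e)=U(e)+\begin{cases}1+3\cdot2^{-(e+1)/2}&\text{if $e$ is odd},\\ \frac54+3\cdot2^{-e/2-1}&\text{if $e$ is even}.\end{cases}
\]
Then $R(e+2)\le R(e)$, and
$\big(R(6),\dots,R(12)\big)=\big(\frac{37}{16},\frac{13}8,\frac{31}{16},\frac{89}{64},\frac{109}{64},\frac54,\frac{397}{256}\big)$.

\begin{lemma}\label{lem:t12}
Suppose that $A\ne[n]$, $e\ge6$ and $n-2,n-1,n\in A$.
\begin{enumerate}[\rm(i)]
\item If $t=1$, then $G_n\le\frac12G_{n-1}+\frac14G_{n-2}+\frac98+U(e)$.
\item If $t=2$, then $G_n\le\frac12G_{n-1}+\frac14G_{n-3}+R(e)$.
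\end{enumerate}
\end{lemma}

\begin{proof}
Note that $n\ge8$. Let $c$ be a valid coloring of $A\setminus\{n-t,n\}$, and put $i=c(t)$. Let $L'$ be the list of $M_{n-t}$, and let $L$ be the list of $M_n$ with the pair $\{t,n-t\}$ removed. Let $\alpha$ be the indicator of $|L|=4$, and let $Y$ be the number of colors $j\ne i$ with $\{i,j\}\subseteq L\cap L'$.

We claim that $c$ has at most $|L'|+1+Y+2\alpha$ valid extensions to $A$. If $n-t$ receives the color $j\in L'$, then $n$ has $|L|$ options when $j=i$, and $|L\cap\{i,j\}|$ options otherwise. If $i\in L'$, the total is at most $|L'|+(|L|-1)+Y$. If $i\notin L'$, it is at most $|L'|+\max\{|L|-1,0\}$. The claim follows because $|L|\le2+2\alpha$. Summing over $c$ gives
\begin{equation}\label{eq:two}
g_n\le g_{n-1}+2h_n^*+\sum_c(1+Y),
\end{equation}
and $2h_n^*\le U(e)2^n$ by~\eqref{eq:u}.

(i) Here $c$ ranges over the valid colorings of $A_{n-2}$. There are $12$ choices of $(i,j)$. For each, we apply Lemma~\ref{lem:runs} to the ordering $n-2,2,n-3,3,\dots$ of $[2,n-2]$, with $B$ the set of terms that lie in $A$. Consecutive terms have sum $n$ or $n-1$, and terms two apart form a triple with $1$. Also $c(n-2)\in\{i,j\}$, because $\{1,n-2\}$ allows $j$. Some term is a hole, so $\sum_cY\le12\cdot\frac34\cdot2^{n-3}=\frac98\cdot2^n$. Now (i) follows from~\eqref{eq:two}.

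(ii) Here $c$ colors $A_{n-3}\cup\{n-1\}$, and $Y$ does not depend on $c(n-1)$. As in~\eqref{eq:rec},
\begin{equation}\label{eq:split}
\sum_c(1+Y)\le2g_{n-3}+2\sum\nolimits'Y+2\sum\nolimits''(1+Y),
\end{equation}
where $\sum'$ is over the valid colorings of $A_{n-3}$, and $\sum''$ is over those that are $(n-1)$-symmetric.

To bound $\sum'Y$, fix $(i,j)$. In each ordering below, consecutive terms have sum $n$ or $n-2$, and terms two apart form a triple with $2$. Moreover, $c(n-4)\in\{i,j\}$ if $n-4\in A$. For odd $n$, apply Lemma~\ref{lem:runs}(i) to the ordering $n-4,4,n-6,6,\dots,3,n-3$ of $[3,n-3]$. For even $n$, apply part (i) to the ordering $n-4,4,n-6,\dots$ of the even elements of $[3,n-3]$, and part (ii) to the ordering $n-3,3,n-5,\dots$ of the odd ones. There are $n-5$ terms in all. Therefore $2\sum'Y$ is at most $\frac34\cdot2^n$ for odd $n$, and at most $\frac98\cdot2^n$ for even $n$.

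A coloring in $\sum''$ is constant on the classes $\{y,n-1-y\}\cap A$, where $2\le y\le\fl{(n-1)/2}$. So there are at most $W=4^{\fl{(n-1)/2}-1}$ of them. To bound $\sum''Y$, color the class of $2$, choose $j$, and color the other classes in increasing order of $y$. A pair $\{y,n-y\}\in M_n$ with $3\le y<n/2$ joins the classes indexed by $y$ and $y-1$. It must allow both $i$ and $j$, which leaves at most two options for the class of $y$. There are at least $\ce{e/2}-2$ such pairs, so
\[
\sum\nolimits''(1+Y)\le W\big(1+3\cdot2^{2-\ce{e/2}}\big).
\]
Finally, $2W$ equals $2^n/4$ for odd $n$ and $2^n/8$ for even $n$. Substituting into \eqref{eq:split} and \eqref{eq:two} proves (ii).
\end{proof}

\begin{prop}\label{prop:four}
Let $e\ge4$ and $A\notin\{[n],I_1\}$. Then $G_n<6$ for odd $n$ and $G_n<25/4$ for even $n$, unless $A=[2,n]$ and $7\le n\le13$. In that case $G_n<\min\{7,\Gamma_n\}$.
\end{prop}

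\begin{proof}
We use induction on $n$. At the same time we prove the following upper bounds on $G_n$ for sets that are not tails.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
e&4&5&6&7&8&9\\\hline
t=1&4.75&5.375&5.875&5.85&6.12&5.95\\
t=2&4.75&5.375&5.875&5.75&6.16&5.94\\
t\ge3&4.75&5.375&&&&
\end{array}
\end{equation}
By Lemma~\ref{lem:small}(ii) and the trivial bound $G_m\le2^{e_m}$, we have $G_m\le5$ whenever $e_m\le3$. With Lemma~\ref{lem:Gamma} and the induction hypothesis, this gives $G_m\le8.2$ for all $m<n$. Hence $G_s\le4.1$ for every hole $s\le n$. In particular, we may assume that $n\in A$.

If $e=4$, Lemma~\ref{lem:small}(iii) gives $G_n\le4.75$. If $e=5$ and $A$ is not a tail, \eqref{eq:G} gives $G_n\le4.75+U(5)=5.375$. By Lemma~\ref{lem:exact}, a tail with $e=5$ has $G_n=83/16$ if $t\ge3$, and $G_7=6.125$ if $t=2$.

Now let $e\ge6$. If $n-1$ or $n-2$ is a hole, then \eqref{eq:G} gives $G_n\le4.1+U(5)+U(6)=5.6$, which is enough. So we may assume that $n-2,n-1,n\in A$. Note that if $A$ is not a tail, then neither are $A_{n-1}$, $A_{n-2}$ and $A_{n-3}$.

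\smallskip
\noindent\textbf{Case 1: $t\ge3$.}
For $e\ge7$, apply Lemma~\ref{lem:t3} and the induction hypothesis. For $e=6$, a tail has $G_n\le\frac{83}{16}+U(6)<\frac{25}4$ by~\eqref{eq:G}. Any other set has $G_n\le\frac12\cdot4.75+\frac{53}{16}<6$ by Lemma~\ref{lem:t3}.

\smallskip
\noindent\textbf{Case 2: $t=1$.}
By Lemma~\ref{lem:t12}(i), each entry with $6\le e\le9$ in the first row of~\eqref{eq:table} follows from the two before it. For even $e\ge10$ we get $G_n\le3+\frac{25}{16}+\frac98+U(10)<\frac{25}4$. For odd $e\ge11$ we get $G_n\le\frac{25}8+\frac32+\frac98+U(11)<6$.

\smallskip
\noindent\textbf{Case 3: $t=2$ and $A$ is not a tail.}
If $e=6$, then $G_{n-3}\le3.5$ by Lemma~\ref{lem:small}(ii). With this, Lemma~\ref{lem:t12}(ii) yields the second row of~\eqref{eq:table}. For even $e\ge10$ we get $G_n\le\frac34\cdot6+R(10)<\frac{25}4$. For odd $e\ge11$ we get $G_n\le\frac34\cdot\frac{25}4+R(11)<6$.

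\smallskip
\noindent\textbf{Case 4: $A=[2,n]$.}
Here $e=n-2$. We have $G_6=6.25$, and Lemma~\ref{lem:exact} gives $G_7=6.125$ and $G_8=6.34375$. Lemma~\ref{lem:t12}(ii) then gives in turn
\[
\begin{array}{c|cccccccc}
n&9&10&11&12&13&14&15&16\\\hline
G_n\le&6.36&6.65&6.31&6.45&6.14&6.20&5.97&6.08
\end{array}
\]
For $7\le n\le13$ these values are below $\min\{7,\Gamma_n\}$, and for $14\le n\le16$ they satisfy the general bounds. For $n\ge17$, the last two estimates of Case~3 apply.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} for $r\in\{3,4\}$]
Let $n\ge5$. For $r=4$, sets with $e\le3$ have $G_n\le5$, the set $I_1$ has $G_n=25/4$, and $\Gamma_n>6$. By Proposition~\ref{prop:four}, the only extremal set for odd $n$ is $[n]$, and the only candidates for even $n$ are $[n]$ and $I_1$. By Lemma~\ref{lem:Gamma}, the former is strictly better for $n\le14$ and the latter for $n\ge16$.

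For $r=3$, let $A$ be a nonempty proper subset of $[n]$. We have just seen that $g(A,4)\le7\cdot2^n$. Let $S_k$ be the number of partitions of $A$ into $k$ blocks such that no triple meets three blocks. Then $S_2\le2^{n-2}-1$ and $g(A,4)\ge4+12S_2+24S_3$. Therefore
\[
g(A,3)=3+6S_2+6S_3\le\tfrac14g(A,4)+3S_2+2\le\tfrac52\cdot2^n-1<3\cdot2^n-3\le g([n],3).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The failure of Conjecture~\ref{conj} for $r=4$ and even $n$ between $6$ and $14$ comes from the second term in Theorem~\ref{thm:count}. The set $I_1$ has about $2^n/4$ more colorings than $[n]$ has with at most two colors, but $[n]$ has about $48\cdot2^{n/2}$ further ones. The last counterexample is $g([14],4)=104896>102400=g([6,14],4)$.

Inequality~\eqref{eq:rec} has an analogue for vertex colorings without rainbow edges in any $3$-uniform hypergraph. Our induction, however, relies on the order of the integers. It would be interesting to obtain equally precise results in finite abelian groups, where no such order is available.

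\end{document}
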